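\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand\DD{\mathbb D}
\newcommand\EE{\mathbb E}
\newcommand\HH{\mathbb H}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\Acal{\mathcal A}
\newcommand\Ccal{\mathcal C}
\newcommand\Fcal{\mathcal F}
\newcommand\At{\tilde{\mathcal A}_g}
\newcommand\Ft{\tilde{\mathcal F}_g}
\newcommand\Uo{\mathcal U}
\newcommand\Uc{\overline{\mathcal U}}
\newcommand\Vo{\mathcal V}
\newcommand\Vc{\overline{\mathcal V}}
\newcommand\up[1]{\lceil #1\rceil}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Lie{Lie}
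\DeclareMathOperator\Sp{Sp}

\begin{document}

\title[Cycle Classes of the E-O Stratification]{A Short Route to the Cycle Classes\\ of the E-O Stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ekedahl and van der Geer that the strata on the flag space of the Hodge bundle in characteristic $p$ are locally Schubert varieties, and that their classes and those of the Ekedahl--Oort strata are deformations of Schubert classes with coefficients in $\ZZ[p]$. The class of an Ekedahl--Oort stratum is obtained in closed form, as the push-forward of a single product of Chern classes, without dividing by the degree of a covering. The proof works for every prime and includes the toroidal boundary.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p$ the moduli space $\Acal_g$ of principally polarized abelian varieties falls into $2^g$ pieces, the Ekedahl--Oort (E-O) strata $\Vo_w$, according to the action of Frobenius on de Rham cohomology (see \cite{Oo}). The Lagrangian Grassmannian $G/P$ of $G=\Sp_{2g}$ has the same number of Schubert cells. The main theorem of Ekedahl and van der Geer in \cite{EG} turns this coincidence into a precise comparison. They work on the bundle $\pi\colon\Fcal_g\to\Acal_g$ of complete flags in the Hodge bundle, which has strata $\Uo_w$ indexed by the Weyl group of $G$.

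Their theorem has a local and a global half. The local half \cite[8.1, 8.2, 8.4]{EG} says that $\Fcal_g$ with its strata is \'etale locally $G/B$ with its Schubert cells, and that for final $w$ the map $\Uo_w\to\Vo_w$ is a finite \'etale covering of known degree. The global half \cite[12.1, 13.1]{EG} computes the classes of the closed strata $\Uc_w$ and $\Vc_w$ on a toroidal compactification. These classes have coefficients in $\ZZ[p]$, become Schubert classes at $p=0$, and form bases of the tautological rings. Moreover each $\pi_*[\Uc_w]$ is a multiple of a single E-O class. We prove the local half in Theorem \ref{local}, Corollary \ref{normal} and Proposition \ref{covering}, and the global half in Theorems \ref{classes} and \ref{taut}. The applications made in \cite{EG} to irreducibility and to punctual flag spaces are not discussed here.

The existing proofs reach $\Vo_w$ through the covering $\Uo_w$. They compute $[\Uc_w]$ by a recursion, push it down, and divide by the degree. We avoid the covering. Oort's canonical flag lifts $\Vo_w$ to a bundle of partial flags, and a pigeonhole argument shows that the closure of the lift is defined by \emph{inclusions} between subbundles. When these are imposed one line at a time, each is the vanishing of a regular section of a vector bundle. The result is the closed formula
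\begin{equation}\label{main}
[\Vc_w]=\pi_*\prod_{i=1}^g x_i^{\up i-i}
\left[\frac{\prod_{j\le 2g-a_i}(1+y_j)}{(1-x_i)\prod_{j\le m_i}(1+x_j)}\right]_{2g-a_i-m_i}.
\end{equation}
Here the $-x_i$ are the Chern roots of the Hodge bundle, $y_{g+i}=-y_{g+1-i}=px_i$, the integers $\up i$, $a_i$, $m_i$ are read off from $w$ in (\ref{numbers}), and $[\ ]_n$ is the part of degree $n$. Integrality in $p$ is visible in the formula, whereas \cite{EG} removes the denominators by means of level structures and Dirichlet's theorem on primes. The local structure comes from one computation on tangent spaces, which is the same at the boundary as in the interior.

The closest later work, and the most streamlined treatment that we know, is that of Wedhorn and Ziegler \cite{WZ}. It covers all Shimura varieties of Hodge type, which we do not. It rests on the classification of orbits of zip groups \cite{PWZ}, the smoothness of the map to the stack of zips (\cite{Zh}, extended to the boundary in \cite{An}), the Chow ring of that stack \cite{Br}, the description of the covering through stabilizers \cite{Ko}, and Graham's formula for the diagonal. We use none of these. Nor do we use the classification of Dieudonn\'e modules, the formulas of Fulton \cite{Fu2}, or any result of \cite{EG}. Apart from basic intersection theory, our inputs are the facts on Schubert varieties in \ref{ssec:schubert} and on the de Rham bundle in \ref{ssec:dR}.

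Several of the ideas have earlier sources. The count in Lemma \ref{blocks} is a numerical form of Oort's argument on the canonical filtration. The birational model in Proposition \ref{model} is due to Boxer \cite{Bo} and Koskivirta \cite{Ko}; we give a direct proof. The tower of zero loci in Lemma \ref{tower} adapts the ``dominant case'' of Anderson and Fulton \cite[\S2.2]{AF}, who follow Kazarian. Theorem \ref{local} keeps the first order part of the divided power argument of \cite{EG}, and its boundary case should be compared with \cite{An}. Lemma \ref{shuffle} is the reduction of Deligne and Lusztig \cite[Thm.~1.6]{DL}, used as Ekedahl and van der Geer used it for K3 surfaces in \cite{EG2}. Our contribution is to see that the tower applies to the birational model. This gives (\ref{main}), which we have not seen elsewhere, and the short proof built around it.

\begin{conventions}
The prime $p$ is arbitrary. We write $\At$ for the fibre over $\mathbb F_p$ of a smooth toroidal compactification \cite{FC}; a level structure prime to $p$ may be added. Chow groups of stacks have rational coefficients. Points are geometric points unless a field is named, and $\PP$ denotes the space of lines.
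\end{conventions}

\section{Combinatorics}

\subsection{The Weyl group and Schubert varieties}\label{ssec:schubert}

Put $\bar\imath=2g+1-i$. The Weyl group $W_g$ consists of the permutations of $\{1,\dots,2g\}$ that commute with $i\mapsto\bar\imath$. Its simple reflections are $s_1,\dots,s_g$, where $s_i$ exchanges $i$ and $i+1$, and the first $g-1$ of them generate $S_g$. Two complete symplectic flags $E_\bullet$ and $D_\bullet$ are in \emph{position} $w$ if
\[
\dim E_i\cap D_j=r_w(i,j):=\#\{h\le i: w(h)\le j\}\qquad(i\le g,\ j\le 2g).
\]
Exchanging the flags inverts $w$. In the Bruhat order, $u\le w$ means $r_u\ge r_w$. An element $w$ is \emph{final} if $w(1)<\dots<w(g)$, that is, if it is the shortest element of $wS_g$.

Fix $D_\bullet$, with stabilizer $B$. Let $X_w^\circ\subseteq G/B$ be the $B$-orbit of flags in position $w$, and $X_w$ its closure. We use the following standard facts (see \cite{BK,FP}).

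\begin{itemize}
\item[(S1)] $X_w=\bigcup_{u\le w}X_u^\circ$ is normal and Cohen--Macaulay of dimension $\ell(w)$.
\item[(S2)] Let $Q\supseteq B$ be parabolic, and let $w$ and $w^+$ be the shortest and longest elements of a coset $wW_Q$. The map $X_w\to G/Q$ is an isomorphism over the orbit $BwQ/Q$, and the inverse image in $G/B$ of its image is $X_{w^+}$.
\item[(S3)] Put $x_i=-c_1(E_i/E_{i-1})$. The ring $R=\CH^*(G/B)$ is the quotient of $\ZZ[x_1,\dots,x_g]$ by the elementary symmetric functions of the $x_i^2$, and the $[X_w]$ are a $\ZZ$-basis. The symmetric polynomials in the $x_i$ give the subring $R_0=\CH^*(G/P)$. The images of the $X_w$ with $w$ final give a $\ZZ$-basis of $R_0$.
\end{itemize}

\subsection{The blocks of a final element}

Let $w$ be final and put $\rho(j)=\rho_w(j)=r_w(g,j)$. For $C\subseteq\{0,\dots,g\}$ put $\widehat C=\{g\pm c:c\in C\}$. Call $C$ \emph{stable} if it contains $0$ and $g$ and $\rho(\widehat C)\subseteq C$. The whole set $\{0,\dots,g\}$ is stable, and there is a smallest stable set $C_w$.

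The \emph{blocks} of $C$ are the sets of integers $(b,c]$ with $b<c$ consecutive in $C$, and the \emph{intervals} of $\widehat C$ are defined in the same way. Let $W_C\subseteq S_g$ be the subgroup preserving each block, and $w_C$ its longest element.

\begin{lemma}\label{blocks}
If $C$ is stable, then $w$ maps each block onto an interval of $\widehat C$. Of any two intervals exchanged by $j\mapsto\bar\jmath$ exactly one is such an image. In particular $w$ is determined by $C$ and the restriction of $\rho$ to $\widehat C$.
\end{lemma}

\begin{proof}
If there are $r$ blocks, there are $r$ pairs of intervals. The set $w(\{1,\dots,g\})$ contains exactly one of $j$ and $\bar\jmath$ for every $j$, so it meets at least one interval of each pair. The $i\le g$ that map into an interval $(j,j']$ form the set $(\rho(j),\rho(j')]$, which is a union of blocks. As there are only $r$ blocks, exactly one interval of each pair is met, and its preimage is a single block. Since its partner is not met, this interval lies entirely in the image.
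\end{proof}

For a stable $C$ and $1\le i\le g$ we define
\begin{equation}\label{numbers}
\begin{aligned}
\up i&=\min\{c\in C:c\ge i\},& a_i&=w(\up i),\\
m_i&=\#\{h<i:a_h+a_i\le 2g\},\qquad& n_i&=2g-a_i-m_i.
\end{aligned}
\end{equation}
The $a_i$ are non-decreasing. By the lemma $a_i=w(i)+\up i-i$, and this is the least element of $\widehat C$ that is $\ge w(i)$. Let $Y_i$ be the scheme of isotropic flags $E_1\subset\dots\subset E_i$ with $E_h\subseteq D_{a_h}$ for all $h\le i$, and let $Y_0$ be a point.

\begin{lemma}\label{tower}
i) On $Y_{i-1}$ we have $D_{a_i}\subseteq E_{m_i}^\perp$. In the bundle $\PP(E_{i-1}^\perp/E_{i-1})$ over $Y_{i-1}$, the scheme $Y_i$ is the zero scheme of a regular section of the rank $n_i$ bundle $\Hom(E_i/E_{i-1},E_{m_i}^\perp/D_{a_i})$.

ii) We have $Y_g=X_{ww_C}$ as schemes.
\end{lemma}

\begin{proof}
On $Y_{i-1}$ the definition of $m_i$ gives $E_{m_i}\subseteq D_{2g-a_i}=D_{a_i}^\perp$. Hence there is a map
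\[
\psi_i\colon E_{i-1}^\perp/E_{i-1}\longrightarrow E_{m_i}^\perp/D_{a_i},
\]
and $Y_i$ is the scheme of lines killed by $\psi_i$.

The closed set $Y_g$ is the union of the cells $X_u^\circ$ with $u(i)\le a_i$ for all $i\le g$. These $u$ include $w$ and form a union of cosets $uW_C$. The shortest element $u$ of such a coset increases on each block, so $u(i)\le a_i-(\up i-i)=w(i)$ for $i\le g$, and therefore $u\le w$. By (S2), $Y_g=X_{ww_C}$ as sets. In particular $Y_g$ is irreducible.

Now take a flag in $X_w^\circ$. As $2g-a_i\in\widehat C$, the conditions $w(h)\le 2g-a_i$ and $a_h\le 2g-a_i$ are equivalent. So $E_{i-1}\cap D_{2g-a_i}$ has dimension $m_i$ and equals $E_{m_i}$. Taking annihilators shows that $\psi_i$ is surjective at this flag. Its kernel there is non-zero, so its source has larger rank than its target. Thus $Y_i\to Y_{i-1}$ is surjective, and every $Y_i$ is irreducible.

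Near the chosen flag $Y_i$ is a projective subbundle of codimension $n_i$. By induction on $i$ it follows that the section is regular and that $Y_i$ is Cohen--Macaulay and generically smooth, hence reduced.
\end{proof}

\section{The Flag Space}

\subsection{The de Rham bundle and its extension to the boundary}\label{ssec:dR}

We recall the following from \cite[III.9, IV.5, V.2, VI.1, VI.4]{FC}. The stack $\At$ is smooth and proper of dimension $g(g+1)/2$, and its boundary has normal crossings. The first de Rham cohomology extends to a symplectic bundle $\HH$ of rank $2g$, with a logarithmic connection $\nabla$ that respects the form. The Hodge bundle $\EE$ of the universal semi-abelian scheme is a Lagrangian subbundle. We put $\lambda_i=c_i(\EE)$.

\begin{itemize}
\item[(A1)] The Kodaira--Spencer map $\xi\mapsto(\nabla_\xi\colon\EE\to\HH/\EE)$ is an isomorphism from the logarithmic tangent bundle to the bundle of symmetric maps $\EE\to\EE^\vee$. The latter is the tangent space at $\EE$ to the Lagrangian Grassmannian of $\HH$.
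\item[(A2)] The degree of $\lambda_1^{g(g+1)/2}$ is positive.
\end{itemize}

A Frobenius pullback such as $\EE^{(p)}$ has a canonical connection, for which the Frobenius pullback of any subbundle is horizontal. Over $\Acal_g$ Verschiebung gives a surjection $V\colon\HH\to\EE^{(p)}$ with Lagrangian kernel, adjoint to Frobenius $F\colon\HH^{(p)}\to\HH$ (see \cite{Od}). It is horizontal because the Gauss--Manin connection is functorial. The next fact is well known (cf.\ \cite{GL}), and we include a proof for completeness.

\begin{lemma}
The map $V$ extends to a horizontal surjection $\HH\to\EE^{(p)}$ on $\At$ with Lagrangian kernel.
\end{lemma}

\begin{proof}
On $\EE$ it extends as the Verschiebung of the semi-abelian scheme. By (A1), $\HH$ is generated by the sections $e$ and $\nabla_\xi e$ with $e$ in $\EE$, and $V\nabla_\xi e=\nabla_\xi Ve$ is regular. So $V$ extends, and its image is generated by $V(\EE)$ and its first derivatives.

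A boundary stratum of torus rank $r$ is smooth over $\Acal_{g-r}$, and its vector fields lift locally to logarithmic ones. On it $\EE$ contains the Hodge bundle $\EE'$ of $\Acal_{g-r}$, and $V$ is bijective on the toric quotient $\EE/\EE'$. The first paragraph, applied to $\Acal_{g-r}$, shows that $V(\EE')$ and its derivatives generate $\EE'^{(p)}$. Hence $V$ is surjective. The other properties hold by continuity.
\end{proof}

\subsection{Strata on the flag space}

Let $\pi\colon\Ft\to\At$ be the bundle of complete flags $\EE_1\subset\dots\subset\EE_g=\EE$. It has dimension $g^2=\dim G/B$. For a subbundle $A\subseteq\EE$ of rank $c$ put
\[
A^+=V^{-1}(A^{(p)}),\qquad A^-=(A^+)^\perp.
\]
These have ranks $g+c$ and $g-c$. On $\Ft$ we get two complete symplectic flags in $\HH$: the flag $\EE_\bullet$, completed by $\EE_{2g-i}=\EE_i^\perp$, and the \emph{conjugate flag} $\DD_{g\pm i}=\EE_i^\pm$. The conjugate flag is horizontal, since $V$ and the $\EE_i^{(p)}$ are.

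Locally we may choose a symplectic frame of $\HH$ in which $\DD_\bullet$ is the fixed flag $D_\bullet$. We call such a frame \emph{adapted}. In it $\EE_\bullet$ becomes a map $f$ to $G/B$, and we define, scheme-theoretically,
\[
\Uo_w=f^{-1}(X_w^\circ),\qquad \Uc_w=f^{-1}(X_w).
\]
Two adapted frames differ by a map to $B$, so these glue to substacks of $\Ft$.

\section{Local structure of strata}

Let $k$ be a field of characteristic $p$ and $M$ a scheme \'etale over $\At\otimes k$. Let $z$ be a $k$-point of the flag bundle over $M$, and $N$ a small open neighbourhood of $z$ with an adapted frame. The \emph{height $1$ neighbourhood} of a point is the subscheme defined by the $p$th powers of the elements of its maximal ideal.

\begin{theorem}\label{local}
i) The map $B\times N\to G/B$, $(b,n)\mapsto bf(n)$, is smooth. It remains smooth when $N$ is replaced by a smooth branch of its boundary.

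ii) If $z$ is not in the boundary, the adapted frame can be chosen so that $f$ is \'etale at $z$. Then $f$ identifies the Henselizations at $z$ and $f(z)$, and under this identification $\Uc_w$ corresponds to $X_w$ for all $w$.

iii) For such $z$ there are compatible isomorphisms between the height $1$ neighbourhoods of the images of $z$ and $f(z)$ in all the spaces of partial flags, from $\Fcal_g$ and $G/B$ down to $\Acal_g$ and $G/P$. They carry $\EE_\bullet$ to the universal flag and $\DD_\bullet$ to the fixed flag.
\end{theorem}

\begin{proof}
Write $\nabla=d+\omega$ in the adapted frame. As $\DD_\bullet$ is horizontal, the logarithmic form $\omega$ has values in $\Lie B$. For a logarithmic vector field $\xi$ on $N$, the maps $\EE_i\to\HH/\EE_i$ induced by $\nabla_\xi$ make up the tangent vector
\begin{equation}\label{kappa}
\kappa(\xi)=df(\xi)+\omega(\xi)\cdot f\in f^*T_{G/B}.
\end{equation}
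The map $\kappa$ is an isomorphism. Indeed, $(\HH,\nabla)$ is trivial along a fibre of $\pi$, so $\kappa$ identifies the vectors tangent to that fibre with those tangent to the fibre of $G/B\to G/P$. On the quotients it induces the isomorphism (A1).

By (\ref{kappa}) the map in i) has surjective differential along $\{1\}\times N$, and so everywhere by $B$-equivariance. Logarithmic vector fields are tangent to the branches of the boundary, so the same holds for a branch. This proves i).

For ii), the form $\omega$ is regular at $z$. Since $B$ is open in an affine space, there is a map $b\colon N\to B$ with $b(z)=1$ and $db_z=\omega_z$. Changing the frame by $b$ replaces $f$ by $bf$ and makes $\omega_z=0$. Then $df_z=\kappa_z$ is bijective.

For iii), pull this last frame back along a local section $s$ of $\pi$ through $z$. We get a frame on $M$ whose connection form vanishes at $\pi(z)$. By (A1) the map $M\to G/P$ given by $\EE$ is \'etale there. Its base changes to the bundles of partial flags give compatible isomorphisms. In this frame the fixed flag is the conjugate of $(s\pi)^*\EE_\bullet$. The flags $(s\pi)^*\EE_\bullet$ and $\EE_\bullet$ agree at $z$, so their Frobenius pullbacks, and hence their conjugates, agree on the height $1$ neighbourhood.
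\end{proof}

\begin{corollary}\label{normal}
The stratum $\Uo_w$ is smooth, and $\Uc_w=\bigcup_{u\le w}\Uo_u$ is reduced, normal and Cohen--Macaulay. Both have pure dimension $\ell(w)$, and $\Uo_w\cap\Fcal_g$ is dense in $\Uc_w$.
\end{corollary}

\begin{proof}
The inverse images of $X_w^\circ$ and $X_w$ under the smooth map of i) are $B\times\Uo_w|_N$ and $B\times\Uc_w|_N$, so we may apply (S1). By the second part of i), $\Uc_w$ meets the boundary in dimension less than $\ell(w)$.
\end{proof}

That the strata are non-empty will follow from Theorem \ref{taut}.

\section{The E-O strata}

\subsection{The canonical flag}

Fix a point of $\At$. Let $\Ccal$ be the smallest set of subspaces of $\EE$ that contains $0$ and $\EE$ and is closed under the two operations $A\mapsto\EE\cap A^\pm$. Applying both operations to the members of a chain gives a chain. Starting from $\{0,\EE\}$ these chains increase, so their union $\Ccal$ is a flag. We have $F(L^{(p)})=(\EE\cap L^\perp)^-$ for any $L\subseteq\HH$. Hence the $A^\pm$ with $A\in\Ccal$ form the coarsest flag in $\HH$ closed under $F$ and $\perp$, which is the \emph{canonical flag}.

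The E-O strata are defined by the dimensions in which the canonical flag meets $\EE$, or equivalently by the ranks of $F$ on its members. For final $w$, the point lies in $\Vo_w$ if
\[
\dim\EE\cap A^\pm=\rho_w(g\pm\dim A)\qquad\text{for all }A\in\Ccal.
\]
The dimensions of the members of $\Ccal$ then form the set $C_w$, so Lemma \ref{blocks} shows that there is at most one such $w$. There is at least one: refine $\Ccal$ to a complete flag, lying in $\Uo_u$ say, and take the final element of $uS_g$. We write $\Vc_w$ for the reduced closure of $\Vo_w$.

Put $C=C_w$ and factor $\pi$ as
\[
\Ft\xrightarrow{\ q\ }\Fcal_C\xrightarrow{\ \pi_C\ }\At,
\]
where $\Fcal_C$ is the bundle of partial flags $(\EE_c)_{c\in C}$. It carries the bundles $\DD_j$ for $j\in\widehat C$. Let $Z_w\subseteq\Fcal_C$ be defined by the inclusions $\EE_c\subseteq\DD_{w(c)}$ for $0\ne c\in C$. Lemma \ref{tower} says that
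\begin{equation}\label{pullback}
q^{-1}(Z_w)=\Uc_{ww_C},
\end{equation}
so $Z_w$ is reduced of pure dimension $\ell(w)$. Since $w(\rho(j))\le j$ whenever $\rho(j)>0$, we have on $Z_w$
\begin{equation}\label{inclusions}
\EE_{\rho(j)}\subseteq\EE\cap\DD_j\qquad(j\in\widehat C).
\end{equation}
Let $Z_w^\circ$ be the open set of points where all of these are equalities. It contains $q(\Uo_{ww_C})$ and is therefore dense.

\begin{proposition}\label{model}
The map $\pi_C$ embeds $Z_w^\circ$ as a locally closed substack with underlying set $\Vo_w$. In particular $\Vc_w$ has pure dimension $\ell(w)$, it is the closure of $\Vo_w\cap\Acal_g$, and $\pi_{C*}[Z_w]=[\Vc_w]$.
\end{proposition}

\begin{proof}
A flag in $Z_w^\circ$ is closed under $A\mapsto\EE\cap A^\pm$, so it contains $\Ccal$ and lies over $\Vo_w$. Conversely, over a point of $\Vo_w$ with field $k$ the flag $\Ccal=(A_c)_{c\in C}$ lies in $Z_w^\circ$.

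We claim that this flag is the whole scheme-theoretic fibre of $Z_w$. Take a point $(E_c)$ of the fibre with values in a $k$-algebra $K$. If $E_c=A_c\otimes K$ for some $c$, then (\ref{inclusions}) gives
\[
E_{\rho(g\pm c)}\subseteq(\EE\cap A_c^\pm)\otimes K=A_{\rho(g\pm c)}\otimes K.
\]
These are direct summands of the same rank, so they are equal. The set of $c$ with $E_c=A_c\otimes K$ is therefore stable, and by minimality it is all of $C$. This proves the claim.

It follows that $Z_w^\circ$ is the part of $Z_w$ lying over the complement of the closed set $\pi_C(Z_w\setminus Z_w^\circ)$. It is proper over this complement, and each non-empty geometric fibre is one reduced point. Such a map is a closed immersion. The remaining assertions follow from (\ref{pullback}) and Corollary \ref{normal}.
\end{proof}

This is all that the class formulas require. The rest of the section serves to determine $\pi_*[\Uc_w]$.

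\subsection{Final flags}

Let $v\mapsto v^*$ be the automorphism of $S_g$ with $s_i^*=s_{g-i}$, so that $v^*(g+i)=g+v(i)$. For final $w$ and $C=C_w$ put
\[
\gamma_w(t)=\sum_{v\in W_C,\ wv=v^*w}t^{\ell(v)}.
\]

\begin{proposition}\label{covering}
For final $w$ the map $\Uo_w\to\Vo_w$ is finite \'etale of degree $\gamma_w(p)$.
\end{proposition}

\begin{proof}
For $I=(b,c]$ write $\EE_I=\EE_c/\EE_b$, and likewise for $\DD$. Over $Z_w^\circ\cong\Vo_w$ the space $\mathcal Y=q^{-1}(Z_w^\circ)$ is the product over the blocks $I$ of the bundles of complete flags in $\EE_I$. By Lemma \ref{blocks} and the equalities in (\ref{inclusions}), the inclusion $\EE\subset\HH$ induces isomorphisms $\EE_I\cong\DD_{w(I)}$. Transporting the conjugate flag through them defines an endomorphism $\Phi$ of $\mathcal Y$ over $\Vo_w$. Each $\DD_{w(I)}$ is $\EE_J^{(p)}$ or its dual for some block $J$, and by Lemma \ref{blocks} each $J$ occurs once. So $\Phi$ is the relative Frobenius followed by an isomorphism.

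The fixed scheme of $\Phi$ is defined by $\EE_i\subseteq\DD_{w(i)}$ for all $i\le g$. By Lemma \ref{tower} for the stable set $\{0,\dots,g\}$, it is $\Uc_w\cap\mathcal Y$. This equals $\Uo_w$, because $\Uo_w\subseteq\mathcal Y$ and every position that occurs on $\mathcal Y$ lies in $wS_g$. As $d\Phi=0$ on the fibres, the graph of $\Phi$ is fibrewise transversal to the diagonal. Hence $\Uo_w$ is \'etale and proper over $\Vo_w$.

By the Lefschetz formula the degree is the trace of $\Phi_*$ on the Chow group of a fibre, which is a product of flag varieties. Now $\Phi$ takes two flags in position $v\in W_C$ to flags in position $w^{-1}v^*w$. So $\Phi_*$ takes the Schubert class of $v$ to $p^{\ell(v)}$ times that of $w^{-1}v^*w$, and the trace is $\gamma_w(p)$.
\end{proof}

\subsection{Shuffling flags}

The equalities in this subsection are equalities of cycles.

\begin{lemma}\label{shuffle}
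Let $w\in W_g$ and $i<g$ satisfy $ws_i<w$. Put $j=g-i$ and $w'=s_jws_i$.

i) If $s_jw<w$, then $\pi_*[\Uc_w]=0$.

ii) If $s_jw>w$, then $\ell(w')=\ell(w)$ and $\pi_*[\Uc_w]=p\,\pi_*[\Uc_{w'}]$.
\end{lemma}

\begin{proof}
The map $\pi$ factors through the $\PP^1$-bundle $q_i$ that forgets $\EE_i$. Along a fibre $\Lambda=\PP(\EE_{i+1}/\EE_{i-1})$ only $\EE_i$, $\DD_j$ and their annihilators move, and $\DD_j$ defines a map of degree $p$ from $\Lambda$ to $\Lambda'=\PP(\DD_{j+1}/\DD_{j-1})$. Let $T_u\subseteq\Lambda\times\Lambda'$ be the scheme of pairs of flags in position $\le u$. Then $\Uc_u\cap\Lambda$ is the intersection of $T_u$ with the graph of this map. By (S2), $T_u$ is pulled back from $\Lambda'$ if $us_i<u$, and from $\Lambda$ if $s_ju<u$. If both hold, $\Uc_u$ is a union of fibres of $q_i$. This gives i).

For ii) put $u=s_jw$. Since $w'=us_i=s_j(ws_i)$, we have $\ell(w')=\ell(w)$. Thus $us_i<u$ and $s_ju<u$, so $\Uc_u=q_i^{-1}(\Sigma)$ with $\Sigma$ reduced of pure dimension $\ell(w)$. It contains both $\Uc_w$ and $\Uc_{w'}$. Over a generic point of $\Sigma$ there is a pair $(e,d)\in\Lambda\times\Lambda'$ in position $u$. By (S2), $T_w$ meets $\{e\}\times\Lambda'$ in one reduced point, and $T_{w'}$ meets $\Lambda\times\{d\}$ in one reduced point. As $ws_i<w$ and $s_jw'<w'$, we get $T_w=\Lambda\times\{\mathrm{pt}\}$ and $T_{w'}=\{\mathrm{pt}\}\times\Lambda'$. These meet the graph in schemes of lengths $p$ and $1$. Hence $q_{i*}[\Uc_w]=p[\Sigma]$ and $q_{i*}[\Uc_{w'}]=[\Sigma]$.
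\end{proof}

Starting from any $w$, apply the lemma with the least possible $i$, and repeat for as long as the element is not final and case ii) occurs. If a final element is reached, call it $\tau(w)$ and let $n(w)$ be the number of steps. Otherwise put $\tau(w)=0$. This procedure does not involve $p$.

\begin{corollary}\label{push}
If $\tau(w)=0$, then $\pi_*[\Uc_w]=0$. Otherwise $\ell(\tau(w))=\ell(w)$ and
\[
\pi_*[\Uc_w]=p^{n(w)}\gamma_{\tau(w)}(p)\,[\Vc_{\tau(w)}].
\]
\end{corollary}

\begin{proof}
If $\tau(w)=0$, then either case i) occurs or the procedure returns to some element $u$. In the second case $\pi_*[\Uc_u]=p^m\pi_*[\Uc_u]$ with $m>0$, so this cycle is zero. If $\tau(w)\neq0$, use Proposition \ref{covering}.
\end{proof}

\section{The Cycle Classes}

On $\Ft$ put $x_i=-c_1(\EE_i/\EE_{i-1})$ and $y_j=-c_1(\DD_j/\DD_{j-1})$, so that $y_{\bar\jmath}=-y_j$. Since $V$ identifies $\DD_{g+i}/\DD_{g+i-1}$ with $(\EE_i/\EE_{i-1})^{(p)}$, we have
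\begin{equation}\label{subst}
y_j=-p\,x_{g+1-j}\qquad(1\le j\le g).
\end{equation}
For a polynomial $h$ in the $x_i$ the usual Gysin formula of a flag bundle \cite{FP} reads
\begin{equation}\label{gysin}
\pi_*h=\sum_{v\in S_g}v\Bigl(h\Big/\prod_{i<j}(x_i-x_j)\Bigr).
\end{equation}
If $h$ has integer coefficients, the right side is a symmetric polynomial with integer coefficients, and hence an integer polynomial in the $\lambda_i$.

Now regard $x_1,\dots,x_g,y_1,\dots,y_g$ as independent variables, still with $y_{\bar\jmath}=-y_j$. The divided differences act on the $x$-variables by $\partial_ih=(h-s_ih)/(x_i-x_{i+1})$ for $i<g$ and $\partial_gh=(h-s_gh)/(2x_g)$, where $s_g$ changes the sign of $x_g$. They preserve $\ZZ[x,y]$. Put
\[
\Delta=\prod_{i\le g}(x_i+y_i)\prod_{i<j\le g}(x_i^2-y_j^2),
\]
and for a final $w$ and a stable $C$ put
\[
\Pi_{w,C}=\prod_{i=1}^g\left[\frac{\prod_{j\le 2g-a_i}(1+y_j)}{(1-x_i)\prod_{j\le m_i}(1+x_j)}\right]_{n_i}\in\ZZ[x,y].
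\]

\begin{theorem}\label{classes}
After the substitution (\ref{subst}) the following hold in the Chow rings of $\Ft$ and $\At$.

i) For final $w$ and stable $C$ we have $[\Uc_{ww_C}]=\Pi_{w,C}$.

ii) For any $w\in W_g$ with reduced expression $s_{i_1}\cdots s_{i_\ell}$ we have $[\Uc_w]=\partial_{i_\ell}\cdots\partial_{i_1}\Delta$.

iii) For final $w$ the class $[\Vc_w]$ is given by (\ref{main}) with $C=C_w$.
\end{theorem}

\begin{proof}
Let $\mathcal B\to\Ft$ be the bundle of all complete symplectic flags $E_\bullet$ in $\HH$. Let $\Omega_w\subseteq\mathcal B$ be the bundle of Schubert varieties $X_w$ relative to $\DD_\bullet$. On $\mathcal B$ we let $x_i$ stand for $-c_1(E_i/E_{i-1})$. The flag $\EE_\bullet$ is a section $\sigma$ with $\sigma^{-1}(\Omega_w)=\Uc_w$. By Corollary \ref{normal} this has the same codimension as $\Omega_w$, which is Cohen--Macaulay. Hence $\sigma^*[\Omega_w]=[\Uc_w]$ by \cite[Prop.~7.1]{Fu}, and it suffices to compute on $\mathcal B$.

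The zero scheme of a regular section represents the top Chern class \cite[Prop.~14.1]{Fu}. So Lemma \ref{tower} expresses $[\Omega_{ww_C}]$ as a product of $g$ top Chern classes. The bundle $E_{m_i}^\perp/\DD_{a_i}$ is dual to $\DD_{2g-a_i}/E_{m_i}$, so its total Chern class is the restriction of
\[
\prod_{j\le2g-a_i}(1+y_j)\Big/\prod_{j\le m_i}(1+x_j).
\]
The top Chern class of its twist by $(E_i/E_{i-1})^\vee$ is $\sum_r x_i^{n_i-r}c_r(E_{m_i}^\perp/\DD_{a_i})$, which is the $i$th factor of $\Pi_{w,C}$. This proves i).

For $w=1$ and $C=\{0,\dots,g\}$ the $i$th bundle is $\DD_{\bar\imath}/\DD_i$. Its factor can therefore be written as $\prod_{i<j\le\bar\imath}(x_i-y_j)$, and so $[\Omega_1]=\Delta$. For the $\PP^1$-bundle $q_i$ that forgets $E_i$ we have $q_i^*q_{i*}=\partial_i$. By (S2) this operator takes $[\Omega_w]$ to $[\Omega_{ws_i}]$ when $ws_i>w$. This proves ii).

Finally, $\mu=\prod_ix_i^{\up i-i}$ restricts to the class of a point on the fibres of $q\colon\Ft\to\Fcal_C$, so $q_*\mu=1$. By Proposition \ref{model}, (\ref{pullback}) and i),
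\[
[\Vc_w]=\pi_{C*}[Z_w]=\pi_*(\mu\cdot q^*[Z_w])=\pi_*(\mu\,\Pi_{w,C}).\qedhere
\]
\end{proof}

\begin{remark}
The proof of ii) applies to any polynomial that represents $[\Omega_1]$. In \cite[Thm.~12.1]{EG} Fulton's determinantal representative stands in place of the product $\Delta$. The expression $[\Vc_w]=\gamma_w(p)^{-1}\pi_*[\Uc_w]$ used there follows from Proposition \ref{covering}.
\end{remark}

\section{Tautological rings}

The tautological rings of $\Ft$ and $\At$ are the subrings of their Chow rings generated by the $x_i$ and by the $\lambda_i$ respectively. Their structure is known (see \cite{vdG,WZ}), and in characteristic $p$ the argument is brief.

\begin{lemma}\label{ring}
Sending $x_i$ to $x_i$ identifies $R$ and $R_0$ with the tautological rings of $\Ft$ and $\At$.
\end{lemma}

\begin{proof}
The two flags give $c(\HH)=\prod(1-x_i^2)=\prod(1-p^2x_i^2)$. Hence the elementary symmetric functions of the $x_i^2$ vanish, and the map from $R$ is well defined. By Poincar\'e duality on $G/B$, a non-zero kernel would contain a non-zero element of the top degree part, which is $\ZZ$. This is impossible, because $\lambda_1^{g(g+1)/2}\prod x_i^{g-i}$ has non-zero degree on $\Ft$ by (A2). The case of $R_0$ follows since $\pi^*$ is injective.
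\end{proof}

Let $t$ be a variable, and let $\ZZ\{t\}$ be obtained from $\ZZ[t]$ by inverting the polynomials with constant term $1$. Formula (\ref{gysin}) defines a map $\pi_*\colon R[t]\to R_0[t]$.

\begin{theorem}\label{taut}
i) There are unique elements $u_w\in R[t]$ for $w\in W_g$, and $v_w\in R_0[t]$ for final $w$, whose values at each prime $p$ are the classes $[\Uc_w]$ and $[\Vc_w]$ in characteristic $p$.

ii) Their values at $t=0$ are the classes of the corresponding Schubert varieties in $G/B$ and $G/P$.

iii) They form $\ZZ\{t\}$-bases of $R\otimes\ZZ\{t\}$ and $R_0\otimes\ZZ\{t\}$. For each prime $p$ their values form bases of $R\otimes\QQ$ and $R_0\otimes\QQ$. In particular no stratum is empty.

iv) We have $\pi_*u_w=0$ if $\tau(w)=0$, and $\pi_*u_w=t^{n(w)}\gamma_{\tau(w)}(t)\,v_{\tau(w)}$ otherwise. In every characteristic, $\tau(w)\ne0$ holds precisely when the class $\pi_*[\Uc_w]$ is non-zero, and precisely when $\pi(\Uc_w)$ has dimension $\ell(w)$.
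\end{theorem}

\begin{proof}
For i), substitute $y_j=-tx_{g+1-j}$ in the formulas of Theorem \ref{classes} ii) and iii). Uniqueness follows from Lemma \ref{ring}, as there are infinitely many primes.

Putting $t=0$ means putting $y=0$. The computation of $[\Omega_w]$ above is equally valid when the base is a point. There it gives $u_w(0)=[X_w]$ and $\Pi_{w,C}(x,0)=[X_{ww_C}]$. Thus $v_w(0)=\pi_*(\mu\,[X_{ww_C}])$, which by (S2) is the class of the image of $X_w$ in $G/P$. This proves ii).

By ii) and (S3), the matrix expressing the $u_w$, or the $v_w$, in the Schubert basis has entries in $\ZZ[t]$ and is the identity at $t=0$. Its determinant is a unit of $\ZZ\{t\}$, and its value at a prime $p$ is congruent to $1$ modulo $p$. This proves iii).

Part iv) follows from the equality of cycles in Corollary \ref{push}, since $\gamma_{\tau(w)}(p)>0$ and the E-O classes are non-zero by iii).
\end{proof}

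\section{Appendix: $g=2$ and $g=3$}

We write $w$ as $[w(1),\dots,w(g)]$. For $g=2$ formula (\ref{main}) gives the following table.
\[
\begin{array}{llll}
w&C_w&\mu\,\Pi_{w,C_w}&[\Vc_w]\\ \hline
{[3,4]}&\{0,2\}&x_1&1\\
{[2,4]}&\{0,1,2\}&(x_1+y_1)(x_1+y_2)&(p-1)\lambda_1\\
{[1,3]}&\{0,1,2\}&(x_1+y_1)(x_1^2-y_2^2)&(p-1)(p^2-1)\lambda_2\\
{[1,2]}&\{0,2\}&x_1(x_1+y_1)(x_1+y_2)(x_2-x_1+y_1+y_2)&(p-1)(p^2+1)\lambda_1\lambda_2
\end{array}
\]

For $g=3$ take $w=[2,3,6]$, for which $\Vc_w$ is the locus of $a$-number at least $2$. Here $C_w=\{0,2,3\}$, $(a_i)=(3,3,6)$ and $(m_i)=(0,1,0)$. Hence
\begin{align*}
[\Vc_w]&=\pi_*\Bigl(x_1\prod_{j=1}^3(x_1-px_j)\cdot\bigl(x_1^2-x_1x_2+x_2^2+p\lambda_1(x_2-x_1)+p^2\lambda_2\bigr)\Bigr)\\
&=(p-1)(p^2+1)\lambda_1\lambda_2-2(p^3-1)\lambda_3.
\end{align*}
These classes agree with those found in \cite{EG}.

\end{document}
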